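\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\fw}{\overrightarrow{C}}
\newcommand{\bw}{\overleftarrow{C}}

\title{Stability in Bondy's theorem with many vertices\\ of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ning and Yuan determined the 2-connected graphs of circumference at most $2k+1$ in which at most one vertex has degree less than $k$. We allow almost half of the vertices to have small degree. For $k\geq 13$, we characterize the 2-connected $n$-vertex graphs of circumference at most $2k+1$ with at least $\max\{2k+1,(n+k)/2+2\}$ vertices of degree at least $k$. For odd $k$, neither term can be lowered. The same argument proves, for every $k$, a 1985 conjecture of H\"aggkvist and Jackson: $\max\{2k-1,(n+k)/2+1\}$ vertices of degree at least $k$ force a cycle of length at least $\min\{n,2k\}$ in a 2-connected graph.
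\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. The \emph{circumference} $c(G)$ is the length of a longest cycle of $G$. We write $G\cup H$ for the disjoint union, $G+H$ for the join, $tH$ for $t$ disjoint copies of $H$, and $\overline G$ for the complement.

In 1952, Dirac \cite{D} showed that a 2-connected $n$-vertex graph of minimum degree at least $k$ has a cycle of length at least $\min\{n,2k\}$. One vertex may be exempted from the degree condition.

\begin{theorem}[Bondy \cite{B}; see also Erd\H{o}s and Gallai \cite{EG}]\label{thm:B}
If at most one vertex of a 2-connected $n$-vertex graph $G$ has degree less than $k$, then $c(G)\geq\min\{n,2k\}$.
\end{theorem}

Voss \cite{V} found all 2-connected non-Hamiltonian graphs with minimum degree at least $k$ and circumference at most $2k+1$; see \cite{Z} for another proof. Ning and Yuan \cite{NY} solved the corresponding problem for Theorem~\ref{thm:B}. For $k\geq5$ their answer involves three families.

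\begin{definition}
Let $H(n,2k+2,k)=K_k+(K_2\cup\overline K_{n-k-2})$ and $F_1(t,k)=K_2+(tK_{k-1}\cup K_k\cup K_1)$. To form $F(s,t,k)$, take a triangle $xyz$, join $x,z$ to all vertices of a copy of $sK_{k-1}\cup K_1$, and join $y,z$ to all vertices of a copy of $tK_{k-1}$.
\end{definition}

\begin{theorem}[Ning and Yuan \cite{NY}]\label{thm:NY}
Let $k\geq5$, and let $G$ be a 2-connected graph on $n\geq2k+2$ vertices, at most one of which has degree less than $k$. If $c(G)\leq2k+1$, then $G$ is a subgraph of $H(n,2k+2,k)$, of some $F_1(t,k)$, or of some $F(s,t,k)$.
\end{theorem}

How many vertices can be exempted in these theorems? Woodall \cite{W75} conjectured in 1975 that $n/2+k$ vertices of degree at least $k$ suffice for a cycle of length at least $2k$, and Li and Ning \cite{LN} proved this. A stronger conjecture was made in 1985; see also \cite[Conjecture~3]{LN}. To our knowledge it has remained open.

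\begin{conjecture}[H\"aggkvist and Jackson \cite{HJ}]\label{conj}
If a 2-connected $n$-vertex graph $G$ has at least $\max\{2k-1,(n+k)/2+1\}$ vertices of degree at least $k$, then $c(G)\geq\min\{n,2k\}$.
\end{conjecture}

Fomin, Golovach, Sagunov and Simonov \cite{FGSS} treated circumference slightly above $2k$ algorithmically, in time exponential in the number of exempted vertices. We are not aware of an earlier characterization allowing more than one such vertex.

Our characterization uses two classes of graphs. We count $K_1$ and $K_2$ as stars.

\begin{definition}
A 2-connected graph $G$ is of \emph{type I} if it has a set $X$ of $k$ vertices such that
\begin{itemize}
\item every component of $G-X$ is a star;
\item in each star with at least three vertices, the leaves have degree $2$ in $G$ and a common neighbour in $X$; and
\item if more than one star has an edge, then all such stars have the same neighbourhood in $X$, of size two.
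\end{itemize}
It is of \emph{type II} if it has two vertices $x,y$ such that every $(x,y)$-path has length at most $k+1$, and those of length $k+1$ all pass through the same component of $G-\{x,y\}$.
\end{definition}

Stars attached to two vertices also appear in the stability theorems for the number of edges \cite{FKV,MN}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a 2-connected graph on $n\geq2k+2$ vertices, $h$ of which have degree at least $k$. Suppose that
$$k\geq13\ \mbox{ and }\ h\geq\max\Big\{2k+1,\ \frac{n+k}{2}+2\Big\},$$
or that $k\geq5$ and $h\geq n/2+k+1$. Then $c(G)\leq2k+1$ if and only if $G$ is of type I or type II.
\end{theorem}

The same argument settles the conjecture, with no restriction on $k$.

\begin{theorem}\label{thm:HJ}
Conjecture~\ref{conj} is true.
\end{theorem}

The term $2k+1$ in Theorem~\ref{thm:main} cannot be lowered. The term $(n+k)/2+2$ cannot be lowered when $k$ is odd, and for no $k\geq13$ can it be lowered by $3/2$. We do not know whether the first bound on $h$ suffices for $5\leq k\leq12$.

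We build on the path theorem of Li and Ning. Their proof of Woodall's conjecture uses a component outside a longest cycle in which most vertices have large degree. At our threshold there may be no such component, and this case is the main difficulty. We handle it with Lemmas~\ref{lem:three} and \ref{lem:count}. The cycle exchanges used there are classical in spirit: P\'osa's rotations \cite{P}, Woodall's hopping \cite{W73}, and the comparison of three neighbourhoods along a longest cycle, as in work on 3-connected graphs \cite{J,V}.

Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:main} and \ref{thm:HJ}. In Section~\ref{sec:rem} we recover Theorem~\ref{thm:NY} for $k\geq13$, give a corollary for paths, and discuss sharpness.

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:HJ}}\label{sec:proof}

Throughout, $k\geq3$ and $G$ is 2-connected. We often identify a subgraph with its vertex set. A vertex is \emph{heavy} if its degree is at least $k$, and \emph{light} otherwise. The \emph{weight} $w(S)$ of a set $S$ is the number of its heavy vertices minus the number of its light vertices. Thus $w(G)=2h-n$.

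Let $F$ be a \emph{connected set}, that is, a set inducing a connected subgraph. Its \emph{attachments} are the vertices outside $F$ with a neighbour in $F$; they form the set $N(F)$. For distinct $x,y\in N(F)$, let $\ell_F(x,y)$ be the greatest length of a path in $G[F]$ from a neighbour of $x$ to a neighbour of $y$. We write $xFy$ for a corresponding $(x,y)$-path, which has $\ell_F(x,y)+1$ internal vertices. Put $\ell_F(x,x)=0$. The \emph{perimeter} of a cyclic sequence $z_1,\dots,z_t$ of distinct attachments is
$$\sum_{i=1}^t\big(\ell_F(z_i,z_{i+1})+2\big).$$
If $F$ is a component outside a longest cycle $C$, then an arc of $C$ between attachments $x,y$ has length at least $\ell_F(x,y)+2$. Hence the order of $N(F)$ along $C$ has perimeter at most $|C|$.

\begin{lemma}\label{lem:basic}
Let $F$ be a connected set with $|N(F)|\geq2$.
\begin{itemize}
\item[(i)] $\ell_F$ satisfies the triangle inequality.
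\item[(ii)] If $|F|\geq2$, then $\ell_F$ is not identically zero.
\item[(iii)] If $\ell_F\leq1$ on all pairs, then $G[F]$ is a star. If also $|F|\geq3$, its leaves have degree $2$ in $G$ and a common neighbour in $N(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take a shortest path in $G[F]$ from a neighbour of $z$ to a path realizing $\ell_F(x,y)$, and continue it in either direction. For (ii), take two disjoint edges between $F$ and $N(F)$.

In (iii), a cycle in $G[F]$ and two disjoint paths from it to $N(F)$ would give a value at least $2$. So $G[F]$ is a tree. If $|F|\geq3$, any two leaves are at distance at least $2$, so all leaves have the same single neighbour in $N(F)$. A vertex of $F$ adjacent to another attachment is then adjacent to every leaf.
\end{proof}

By (i), inserting an attachment into a cyclic sequence raises the perimeter by at least $2$. In particular, a sequence of $t$ attachments containing $x,y$ has perimeter at least $2\ell_F(x,y)+2t$.

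We need the following theorem.

\begin{theorem}[Li and Ning {\cite[Theorem~1.1]{LN}}]\label{thm:LN}
Let $x,y$ be distinct vertices of a 2-connected graph $J$. If at least $(|J|-1)/2$ vertices other than $x,y$ have degree at least $q$, then $J$ has an $(x,y)$-path of length at least $q$.
\end{theorem}

\begin{lemma}\label{lem:def}
Let $x,y$ be distinct vertices of a 2-connected graph $J$. Let $A\subseteq V(J)\setminus\{x,y\}$ be a nonempty set of vertices of degree at least $q$, and put $\omega=2|A|-(|J|-2)$. Then $J$ has an $(x,y)$-path of length at least $q-1+\min\{\omega,1\}$.
\end{lemma}

\begin{proof}
For $\omega\geq1$ this is Theorem~\ref{thm:LN}. Otherwise pick $z\notin A\cup\{x,y\}$. By considering an end-block of $J-z$, we find a neighbour $z'$ of $z$ that is not a cut-vertex of $J-z$. Contracting $z$ into $z'$ preserves 2-connectivity, raises $\omega$ by one, and lowers degrees by at most one. Every $(x,y)$-path of the new graph lifts to one in $J$ that is at least as long. Apply induction.
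\end{proof}

In particular, if a connected set $F$ contains a heavy vertex and $N(F)=\{x,y\}$, we may apply the lemma to $G[F\cup\{x,y\}]$ with the edge $xy$ added. This gives
\begin{equation}\label{eq:two}
\ell_F(x,y)\geq k-3+\min\{w(F),1\}.
\end{equation}

We first treat sets of positive weight. The first part of the next lemma, with its auxiliary graph, comes from the fan lemma in \cite{LN}.

\begin{lemma}\label{lem:pos}
Let $F$ be a connected set with $w(F)\geq1$, and let $z_1,\dots,z_t$, $t\geq2$, be a cyclic order of $N(F)$ with perimeter $\Sigma$. Then $\Sigma\geq2k$. If $k\geq5$ and $\Sigma\leq2k+1$, then $t=2$ or $|F|=1$.
\end{lemma}

\begin{proof}
Let $r$ be the largest number of neighbours in $N(F)$ of a vertex of $F$. If $r=1$, identify all attachments but one, and join the two resulting vertices. Lemma~\ref{lem:def} gives a pair with $\ell_F\geq k-2$. So $\Sigma\geq2k+2(t-2)$, and we are done.

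Let $r\geq2$. Add to $G[F]$ two adjacent vertices $x,y$. Join $x$ to the vertices with $r$ neighbours in $N(F)$, and $y$ to those with at least one. This graph is 2-connected, and degrees in $F$ drop by at most $r-2$. By Lemma~\ref{lem:def}, $G[F]$ has a path of length at least $k-r$ from a vertex $v$ with $r$ neighbours in $N(F)$ to a neighbour of some attachment, say $z_1$. Hence $\Sigma\geq2(k-r)+2t\geq2k$.

Now suppose that $k\geq5$, $\Sigma\leq2k+1$, $t\geq3$ and $|F|\geq2$. Then $r=t$, so $v$ is adjacent to all attachments. Moreover $\ell_F(z_1,z_i)=k-t\leq k-3$ for every $i\geq2$, and therefore
\begin{equation}\label{eq:rest}
\sum_{i=2}^{t-1}\ell_F(z_i,z_{i+1})\leq1.
\end{equation}
Let $K$ be any component of $F-v$ with $w(K)\geq0$; there is at least one. If $N(K)=\{v,z_1\}$, then \eqref{eq:two} gives $\ell_F(z_1,z_2)\geq k-2$, which is false. So some $v'\in K$ has a neighbour among $z_2,\dots,z_t$. By \eqref{eq:rest}, any such $v'$ is the only neighbour of $v$ in $K$.

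Thus every component $K'$ of $K-v'$ has $N(K')=\{v',z_1\}$. If $K'$ contains a heavy vertex and $w(K')\geq-1$, then \eqref{eq:two} again gives $\ell_F(z_1,z_2)\geq k-2$. So $K'$ is a single light vertex or has weight at most $-2$. It follows that $v'$ is heavy and $|K|\leq2$.

Hence $v'$ has at least $k-1-|K|\geq2$ neighbours among $z_2,\dots,z_t$. Each such neighbour $z_j$ has $\ell_F(z_j,z_i)\geq1$ for all $i\neq j$. By \eqref{eq:rest}, this forces $t=3$, $k=5$, $|K|=2$ and $w(K)=0$. So no component of $F-v$ has positive weight. Therefore $v$ is heavy, and all components have weight zero and the form just described. As $v$ has degree at least $5$, there are two of them. They give $\ell_F(z_2,z_3)\geq2$, contrary to \eqref{eq:rest}.
\end{proof}

For an oriented cycle $C$, let $u^+$ and $u^-$ be the next and the previous vertex, and let $u\fw v$ and $u\bw v$ be the forward and the backward arc from $u$ to $v$. Suppose $C$ is a longest cycle and $K$ is a component of $G-C$. The \emph{successors} of $K$ are the vertices $x^+$ with $x\in N(K)$. We use the standard facts that they lie outside $N(K)$, that they are pairwise nonadjacent, and that no two of them are attachments of the same component of $G-C$. The same holds for \emph{predecessors}.

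\begin{lemma}\label{lem:types}
Let $c(G)\leq2k+1$, and let $P$ be a longest $(a,b)$-path with $|P|\leq2k+1$. If a component $F$ of $G-P$ has positive weight, then $c(G)\geq2k$. If also $k\geq5$, then $G$ is of type I or II.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_t$ be the attachments of $F$ in their order along $P$. The subpath from $z_i$ to $z_{i+1}$ has length at least $\ell_F(z_i,z_{i+1})+2$. So the cycle $z_1Pz_tFz_1$ is at least as long as the perimeter, and Lemma~\ref{lem:pos} applies. It remains to consider $k\geq5$.

Suppose $t=2$. By \eqref{eq:two}, both $z_1Fz_2$ and $z_1Pz_2$ have length at least $k$. They pass through different components of $G-\{z_1,z_2\}$. Since $c(G)\leq2k+1$, the graph is of type II.

Otherwise $F=\{v\}$, and $X=N(v)$ has exactly $k$ vertices. Add an $(a,b)$-path with $2k+1-|P|$ new internal vertices. Together with $P$ it forms a longest cycle $C$, of length $2k+1$. Type I passes to 2-connected subgraphs containing $X$, so we may work in the enlarged graph, which we again call $G$. Write
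$$C=x_1y_1x_2y_2\cdots y_{k-1}x_k\,q\,q'x_1,\qquad X=\{x_1,\dots,x_k\},$$
and let $Q_j$ be the interior of $x_j\fw x_{j+1}$. By the standard facts, $qq'$ is the only edge within $C-X$, and each component $K\neq\{v\}$ of $G-C$ has at most one attachment outside $X$.

Suppose $K$ has attachments $x_i^+$ and $x_{j+1}$. If $j=i$, then $|Q_j|\geq2$. If $j\neq i$, the cycle $x_ivx_j\bw x_i^+Kx_{j+1}\fw x_i$ omits only $Q_j$ from $C$, so again $|Q_j|\geq2$. Thus a component attached to a successor of $\{v\}$ has $x_1$ as its only attachment in $X$. By symmetry, the same holds for a predecessor and $x_k$.

Consequently no $y_i$ has a neighbour outside $C$. A component attached to $q$ has attachments $q,x_1$ only, and by Lemma~\ref{lem:basic}(ii) it is a single vertex. If such a vertex exists, we can exchange it with $q'$, which shows that $N(q')=\{q,x_1\}$ too. The situation at $q'$ is symmetric. So the component $K_0$ of $G-X$ containing $qq'$ is a star of the required kind.

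Finally let $K$ be a component of $G-C$ with $|K|\geq2$, so that $N(K)\subseteq X$. If $\ell_K(x_i,x_j)\geq1$, the cycle $x_iKx_j\bw x_{i+1}vx_{j+1}\fw x_i$ shows that $|Q_i|+|Q_j|\geq3$. Hence $k\in\{i,j\}$, and symmetrically $1\in\{i,j\}$. By Lemma~\ref{lem:basic}, $N(K)=\{x_1,x_k\}$, $\ell_K(x_1,x_k)=1$, and $K$ is a star of the required kind. Exchanging $qq'$ with an edge of $K$ shows that also $N(K_0)=\{x_1,x_k\}$. So $G$ is of type I.
\end{proof}

The next lemma applies to sets of any weight. It finds three attachments that are pairwise joined by long paths.

\begin{lemma}\label{lem:three}
Let $F$ be a connected set containing a heavy vertex. Suppose that every connected subset of $F$ containing a heavy vertex has at least three attachments. Let $t=|N(F)|$, and let $d\geq0$ be an integer with $w(F)\geq-d$.
\begin{itemize}
\item[(i)] Every attachment of $F$ lies in a triple of attachments on whose pairs $\ell_F\geq k-d-t-1$.
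\item[(ii)] If $t\leq k-d-2$, every cyclic order of $N(F)$ has perimeter at least $3(k-d-2)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|F|$. For distinct $x,y\in N(F)$, add the edge $xy$ to $G[F\cup\{x,y\}]$. Let $J$ be the block containing this edge, and let $B=V(J)\cap F$. Call the components of $G[F]-B$ the \emph{branches} for $x,y$. A branch $F'$ has exactly one attachment $s$ in $B$, and its other attachments lie in $N(F)\setminus\{x,y\}$. In particular $|N(F')|\leq t-1$.

\medskip\noindent{\bf Case 1.} For some $x,y$, a branch $F'$ contains a heavy vertex and has $w(F')\geq-d-1$.

\medskip
Apply the induction hypothesis to $F'$ with $d+1$ in place of $d$. Since $F\setminus F'$ is connected and contains $s$,
$$\ell_F(z,z')\geq\ell_{F'}(s,z')+1\quad\mbox{for } z\in N(F)\setminus N(F'),\ z'\in N(F')\setminus\{s\}.$$
Let $z\in N(F)$. If $z\in N(F')$, take a triple for $F'$ containing $z$, and replace $s$ by $x$ if $s$ occurs. Otherwise take a triple containing $s$, and replace $s$ by $z$. This proves (i).

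For (ii), restrict the given order to $(N(F')\setminus\{s\})\cup\{x\}$. The restriction has perimeter at least $3(k-d-3)+2$, and inserting $y$ adds at least $2$ more.

\medskip\noindent{\bf Case 2.} Case 1 does not occur.

\medskip
We show that $\ell_F(x,y)\geq k-d-t-1$ for all distinct $x,y\in N(F)$. This gives (i). It also gives (ii), because
$$t(k-d-t+1)-3(k-d-2)=(t-3)(k-d-t-2).$$

For $s\in B$, let $F_s$ be the union of the branches at $s$. Then $F_s$ is empty, or is one light vertex, or has weight at most $-2$. Let $A$ be the set of heavy $s\in B$ with $|F_s|\leq1$. For $s\in B\setminus A$ we have $w(F_s\cup\{s\})\leq-1$. Put $j=1$ if some $s\in A$ has $|F_s|=1$, and $j=0$ otherwise. Then $2|A|-|B|\geq j-d$, and the vertices of $A$ have degree at least $k-t+2-j$ in $J$. If $A\neq\emptyset$, Lemma~\ref{lem:def} gives the assertion.

Let $A=\emptyset$. A branch containing a heavy vertex would now give $w(F)\leq-d-1$. So some $s\in B$ is heavy and all branches consist of light vertices. Then $k\leq|F_s|+|B|-1+t$, and
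$$-d\leq w(F)\leq1-|F_s|-(|B|-1)\leq1-k+t.$$
Thus $k-d-t-1\leq0$, and there is nothing to prove.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:count}
Let $c=c(G)$, where $c\leq2k-1$, or $c\leq2k+1$ and $k\geq13$. Suppose that
\begin{itemize}
\item[(a)] no component outside a longest cycle has positive weight;
\item[(b)] every connected set that contains a heavy vertex and is disjoint from some longest cycle has at least three attachments;
\item[(c)] some longest cycle misses a heavy vertex.
\end{itemize}
Then there is a longest cycle $C$, missing a heavy vertex, such that
$$w(G)+e_0(C)\leq c-k+2,$$
where $e_0(C)$ is the number of edges of $C$ with two light ends.
\end{lemma}

\begin{proof}
Call a component \emph{heavy} if it contains a heavy vertex. Choose a longest cycle $C$ and a heavy component $H$ of $G-C$ with $w(H)$ as large as possible. From now on, a component means a component of $G-C$. Put $d_K=-w(K)\geq0$ for each component $K$, and $d=d_H$. Call an edge of $C$ \emph{light} if it has a light end, and set
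$$\Lambda=\#\{\mbox{light edges of }C\}+\sum_Kd_K.$$
Then $w(G)+e_0(C)=c-\Lambda$. So suppose, for a contradiction, that $\Lambda\leq k-3$.

For $u\in C$, let $D(u)$ be the set of components attached to $u$, and let $\delta(u)=\sum_{K\in D(u)}d_K$. A heavy vertex $u\in C$ is \emph{bad} if $D(u)$ contains a heavy component, and \emph{clean} otherwise. Write $\deg_C(u)$ for the number of neighbours of $u$ in $V(C)$. Then
\begin{equation}\label{eq:clean}
\deg_C(u)\geq k-\delta(u)\quad\mbox{if $u$ is clean.}
\end{equation}
If $u$ is heavy and $\{u\}\cup\bigcup D(u)$ is a component outside another longest cycle, then the choice of $H$ gives
\begin{equation}\label{eq:hop}
\delta(u)\geq d+1.
\end{equation}

Define the \emph{cost} of $u\in C$ to be $2$ if $u$ is light, and $\delta(u)$ otherwise. By the standard facts, $d_K$ and the costs of the successors of $K$ count disjoint parts of $\Lambda$. The same is true for predecessors.

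An edge of $C$ is \emph{bad} if both its ends are bad. Let $\mu$ be the number of bad edges and $m$ the number of heavy components. For an ordered pair $(K,K')$ of components, at most one successor of $K$ is attached to $K'$, and none is if $K=K'$. Hence $\mu\leq m(m-1)$.

For a heavy component $K$, put $t_K=|N(K)|\geq3$ and $r_K=\max\{0,k-d_K-t_K-1\}$. By Lemma~\ref{lem:three}, every attachment of $K$ lies in a triple on whose pairs $\ell_K\geq r_K$. The \emph{segments} of $K$ are the interiors of the arcs of $C$ between consecutive attachments.

\medskip\noindent{\bf Claim 1.} If $K\in D(y)$ and $K'\in D(y^+)$ are heavy, then
$$c\geq2t_K+t_{K'}+2r_K+2r_{K'}-1,\quad\mbox{and so}\quad 2(d_K+d_{K'})\geq4k-c-t_{K'}-5.$$

\begin{proof}
Let $z_0=y^+,z_1,z_2,\dots$ be the attachments of $K'$ in order along $y^+\fw y$. For $i\geq1$ put $b(z_i)=\min\{\ell_{K'}(z_0,z_i),\ell_{K'}(z_{i-1},z_i)\}$. For $f<g$,
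$$\sum_{f<i\leq g}b(z_i)\geq\min\{\ell_{K'}(z_0,z_g),\ \ell_{K'}(z_f,z_g)\}.$$
To see this, apply the triangle inequality, starting from the last $i$ in the range with $b(z_i)=\ell_{K'}(z_0,z_i)$ if there is one. Using a triple containing $z_0$, we obtain $\sum_ib(z_i)\geq2r_{K'}$. Define $b^*(x)$ for $x\in N(K)\setminus\{y\}$ in the same way, starting from $y$ and moving backwards. These numbers sum to at least $2r_K$.

Mark the $b(z)+1$ edges preceding each $z\in N(K')\setminus\{y^+\}$, and the $b^*(x)+2$ edges following each $x\in N(K)\setminus\{y\}$. The marks of any one component lie in distinct arcs between its attachments. If $x$ precedes $z$ on $y^+\fw y$, the cycle $yKx\bw y^+K'z\fw y$ shows that $x\fw z$ has length at least
$$\ell_K(y,x)+\ell_{K'}(y^+,z)+3.$$
So no edge is marked twice. The two edges at $y^+$ are unmarked. Counting edges gives the first inequality, and the second follows from the definition of $r_K$ and $r_{K'}$.
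\end{proof}

\noindent{\bf Claim 2.} We have $d\geq1$, and $d\geq2$ if $c\geq2k$.

\medskip
\begin{proof}
Write $t=t_H$. First let $c\leq2k-1$ and $d=0$. Then $|H|\geq2$, so $c\geq2t+2$ by Lemma~\ref{lem:basic}, and $3\leq t\leq k-2$. Lemma~\ref{lem:three}(ii) now forces $k=5$ and $t=3$. Lemma~\ref{lem:three}(i) and $c\leq9$ give $\ell_H=1$ on all three pairs. A heavy vertex of $H$ has at least two neighbours in $H$, so Lemma~\ref{lem:basic}(iii) gives $w(H)<0$, a contradiction.

Next let $c\geq2k$, so that $k\geq13$, and suppose $d\leq1$. Since $3(k-3)>2k+1$, Lemma~\ref{lem:three}(ii) shows that every heavy component with $d_K\leq1$ has $t_K\geq k-d_K-1$. At least $3t-c$ segments of $H$ are single vertices. Each such vertex can be replaced on $C$ by a vertex of $H$, so by \eqref{eq:hop} its cost is at least $d+1$. If $d=1$, this gives $\Lambda\geq2(k-7)\geq k-2$, a contradiction.

Let $d=0$. Then $t\geq k-1$, and there are at least $k-4\geq9$ one-vertex segments. The relation $\ell_H=0$ splits $N(H)$ into at least two classes, and the two attachments bounding a one-vertex segment lie in the same class. Choose a class that bounds at most half of these segments, and choose $x$ in it such that the next attachment is not in it. Then $u=x^+$ does not form a one-vertex segment.

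There are at least five one-vertex segments $\{y\}$ with $\ell_H(x,y^-)\geq1$. For these, $u$ is not adjacent to $y^+$, since otherwise $xHy^-\bw u\,y^+\fw x$ would be longer than $C$. Also $u$ is adjacent to no successor of $H$. So $\deg_C(u)\leq c-t-5\leq k-3$.

If $u$ is light or clean, its cost is therefore at least $2$. If a heavy component $K'$ is attached to $u$, then $t_{K'}\leq c+1-2t\leq4$ by Claim~1, and so $d_{K'}\geq2$. In all cases $\Lambda\geq(k-4)+2$, a contradiction.
\end{proof}

Let $K$ be a heavy component with attachments $x_1,\dots,x_t$ in cyclic order, and let $Q_i$ be the segment following $x_i$. Let $I$ be the set of $i$ such that $Q_i$ contains a clean vertex. For $i\in I$, let $u_i$ be the first clean vertex of $Q_i$. Call the vertices of $Q_i$ before $u_i$ \emph{skipped}, and let $s_i$ be their number. Distinct $i,j\in I$ are \emph{paired} if
$$s_i+s_j\leq\ell_K(x_i,x_j).$$

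\noindent{\bf Claim 3.} For every heavy component $K$, and for either orientation of $C$, the following hold.
\begin{itemize}
\item[(i)] If $i,j$ are paired, then $\delta(u_i)+\delta(u_j)\geq2k-c$.
\item[(ii)] At most two successors of $K$ are clean.
\item[(iii)] If $d\geq2$ or $\mu=0$, then no three indices are pairwise paired.
\end{itemize}

\begin{proof}
If $i,j$ are paired, then the path
$$P_{ij}=u_i\fw x_jKx_i\bw u_j$$
has more than $c$ vertices. Hence $u_i$ is adjacent neither to $u_j$ nor to a skipped vertex of $Q_j$. Suppose that $q,q'$ lie in this order in the interior of $u_i\fw u_j$, and $qu_j,q'u_i\in E(G)$. These two edges turn $P_{ij}$ into a cycle, omitting only the vertices strictly between $q$ and $q'$. Therefore
\begin{equation}\label{eq:cross}
q'\neq q^+.
\end{equation}
Applying this to both arcs between $u_i$ and $u_j$ gives $\deg_C(u_i)+\deg_C(u_j)\leq c$. With \eqref{eq:clean}, this proves (i).

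Suppose that (ii) or (iii) fails. Choose pairwise paired indices $\alpha,\beta,\gamma$, in cyclic order, with $s_\alpha+s_\beta+s_\gamma$ minimum. If (ii) fails, this sum is zero. Let $U=\{u_\alpha,u_\beta,u_\gamma\}$, an independent set.

Number the vertices of $u_\alpha\fw u_\beta$ by $0,1,\dots,L$. For an interior vertex $q$, give the edges $qu_\alpha$, $qu_\gamma$, $qu_\beta$, if present, the labels $q$, $q+1$, $q+2$ respectively. All labels lie in $\{1,\dots,L+1\}$. Apply \eqref{eq:cross} to the ordered pairs $(\alpha,\gamma)$ and $(\gamma,\beta)$. It shows that two edges share a label only if they are $y^-u_\beta$ and $y^+u_\alpha$ for some $y$. Call such a vertex $y$ a \emph{hop}; note that $y^+$ does not come after $x_\beta$.

Treat the other two arcs in the same way, permuting $\alpha,\beta,\gamma$ cyclically. Let $Z$ be the set of all hops. Then $\sum_{u\in U}\deg_C(u)\leq c+3+|Z|$, and hence
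\begin{equation}\label{eq:threeway}
|Z|+\sum_{u\in U}\delta(u)\geq3k-c-3.
\end{equation}

Any two vertices of $U\cup Z$ are the ends of a path with the same vertex set as some $P_{ij}$. Indeed, let $y$ be a hop on $u_\alpha\fw u_\beta$.
\begin{itemize}
\item Rotating $P_{\alpha\beta}$ or $P_{\alpha\gamma}$ with the edge $u_\alpha y^+$ gives a path from $y$ to $u_\beta$ or to $u_\gamma$.
\item Rotating $P_{\alpha\beta}$ with the edge $u_\beta y^-$ gives a path from $u_\alpha$ to $y$.
\item For a later hop $y'$ on the same arc, rotate $P_{\alpha\beta}$ at both ends. This is possible since $y'\neq y^+$ by \eqref{eq:cross}. For a hop $y'$ on $u_\beta\fw u_\gamma$, rotate $P_{\alpha\gamma}$ at both ends.
\end{itemize}
Consequently no component other than $K$ is attached to two vertices of $U\cup Z$.

We now charge each hop to one unit of $\Lambda$. Again let $y$ be a hop on $u_\alpha\fw u_\beta$. If the edge $yy^+$ is light, charge $y$ to this edge. Otherwise there are two possibilities.

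\smallskip
(1) $y\notin N(K)$. The edges $y^-u_\beta$ and $y^+u_\alpha$ turn $P_{\alpha\beta}$ into a longest cycle $C_y$ missing $y$. The set $\{y\}\cup\bigcup D(y)$ has no neighbour among the skipped vertices of $Q_\alpha$ and $Q_\beta$. Otherwise the path from $y$ to $u_\alpha$ or $u_\beta$ found above would extend to a cycle longer than $C$. So this set is a component outside $C_y$, and $\delta(y)\geq1$ by \eqref{eq:hop}. Charge $y$ to some $K'\in D(y)$ with $d_{K'}\geq1$.

\smallskip
(2) $y=x_j$ for some $j$. As $y^+$ is adjacent to $u_\alpha$, we have $s_\alpha>0$, so it is (iii) that fails. Suppose $y^+$ is clean. Then $s_j=0$ and $j$ is not paired with $\alpha$, so $\ell_K(x_j,x_\alpha)<s_\alpha$. By the triangle inequality, $j$ is paired with both $\beta$ and $\gamma$. This contradicts the choice of the triple. So $yy^+$ is a bad edge, and hence $d\geq2$. Charge $y$ to a heavy component in $D(y^+)$.

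\smallskip
A component is charged at most once under (1) and at most once under (2), and in the latter case $d_{K'}\geq2$. No charged component equals $K$ or is attached to $U$. So \eqref{eq:threeway} and Claim~2 give $\Lambda\geq d_K+3k-c-3\geq k-2$, a contradiction.
\end{proof}

\noindent{\bf Claim 4.} If $c\leq2k-1$, then $\mu=0$. If $c\geq2k$ and $m\geq2$, then the sum of $d_K$ over the heavy components $K\neq H$ is at least $\mu+2$.

\medskip
\begin{proof}
If $\mu=0$, this follows from Claim~2. Otherwise take $y,K,K'$ as in Claim~1, and put $t'=t_{K'}$. Consider the $t'-1$ predecessors of $K'$ other than $y$. Their total cost is at most $\Lambda-d_K-d_{K'}$. At most two of them are clean, and each of the others costs at least $\min\{2,d\}$.

Let $c\leq2k-1$. Two clean predecessors together cost at least $1$, by Claim~3(i). So the total cost is at least $t'-2$. Claim~1 gives
$$2\Lambda\geq(2k-4-t')+2(t'-2)\geq2k-5,$$
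a contradiction.

Let $c\geq2k$, so that $d\geq2$ and $k\geq13$. Now $2k-6\geq2\Lambda\geq(2k-6-t')+4(t'-3)$. Hence $t'\leq4$, and $d_K+d_{K'}\geq k-5$ by Claim~1. In particular $m\leq3$. If $m=2$, the required sum is at least $(k-5)/2\geq4\geq\mu+2$. If $m=3$, then $d=2$, and the sum is at least $k-5\geq8\geq\mu+2$.
\end{proof}

By Claims 2 and 4, Claim~3(iii) applies. From now on we use its notation with $K=H$, and write $r=r_H$. Let $\nu\leq2$ be the number of $i\in I$ with $s_i=0$. Let $E^*$ be the set of edges of $C$ that are light or have no clean end.

\medskip\noindent{\bf Claim 5.} We have $|E^*|\geq r+t-1-\nu$. If $m=1$, then $|E^*|\geq r+t-1$.

\medskip
\begin{proof}
For $i\notin I$, all edges of $x_i\fw x_{i+1}$ lie in $E^*$. For $i\in I$, the first $s_i$ of them do. Put $S=\sum_{i\notin I}\ell_H(x_i,x_{i+1})$. Then
\begin{equation}\label{eq:Estar}
|E^*|\geq S+2(t-|I|)+\sum_{i\in I}s_i.
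\end{equation}
If $m=1$, all skipped vertices are light. Each $i\in I$ with $s_i>0$ then supplies one more edge, namely $u_i^-u_i$.

If $I=\emptyset$, then $|E^*|=c\geq2r+2t$. Otherwise take three attachments on whose pairs $\ell_H\geq r$. Move each of them forwards to the first $x_i$ with $i\in I$, possibly not moving it at all. By Claim~3(iii), two of them arrive at indices $i,j$ that are equal or not paired.

If $i=j$, then $|I|<t$, and $S\geq r$ by the triangle inequality. So \eqref{eq:Estar} gives
$$|E^*|\geq r+2(t-|I|)+|I|-2\geq r+t-1.$$
If $i\neq j$, then $S+\ell_H(x_i,x_j)\geq r$, and hence $S+s_i+s_j\geq r+1$. Let $\varepsilon$ be the number of zeros among $s_i,s_j$. Then \eqref{eq:Estar} gives
$$|E^*|\geq(r+1)+(t-2)-(\nu-\varepsilon).$$
When $m=1$ there are at least $2-\varepsilon$ further edges. The claim follows.
\end{proof}

Every edge of $E^*$ is light or bad. Writing $\Theta=\sum_{K\neq H}d_K$, we get
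$$\Lambda\geq|E^*|-\mu+d+\Theta.$$
If $m=1$, then $\mu=0$. If $m\geq2$, then $\Theta\geq\mu+\nu$. For $c\geq2k$, this follows from Claim~4. For $c\leq2k-1$, we have $\mu=0$, and a second heavy component contributes at least $1$ to $\Theta$. If moreover $\nu=2$, the components that are not heavy contribute at least $1$ by Claim~3(i).

In every case Claim~5 yields $\Lambda\geq r+t-1+d\geq k-2$. This contradiction proves the lemma.
\end{proof}

We can now prove both theorems.

\medskip\noindent{\bf Proof of Theorems~\ref{thm:main} and \ref{thm:HJ}.}
We first check that graphs of both types have circumference at most $2k+1$. In a graph of type I, a cycle with more than six vertices meets $G-X$ in at most $k$ paths. Each has at most two vertices, and at most one has two.

Suppose a graph of type II has a cycle of length at least $2k+2$. Two disjoint paths from $\{x,y\}$ to the cycle show that $x,y$ lie on it and split it into two arcs of length $k+1$. The interiors of these arcs lie in the same component of $G-\{x,y\}$. A path between them creates two $(x,y)$-paths of total length at least $2k+4$, which is impossible.

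Conversely, let $c=c(G)\leq2k+1$. Note that deleting an edge $ab$ from a longest cycle through $ab$ leaves a longest $(a,b)$-path. If $h\geq n/2+k+1$, then $w(G)>c$. So some component outside a longest cycle has positive weight, and Lemma~\ref{lem:types} applies.

It remains to rule out a counterexample $G$ to the case $k\geq13$ of Theorem~\ref{thm:main}, or to Conjecture~\ref{conj}. In the latter case $c\leq2k-1$, and $k\geq3$ by Dirac's theorem. In both cases $G$ is non-Hamiltonian, and
\begin{equation}\label{eq:hyp}
h\geq c,\qquad w(G)\geq\max\{k+2,\ c-k+3\}.
\end{equation}
By Lemma~\ref{lem:types}, $G$ has the following property.
\begin{itemize}
\item[(A)] If $P$ is a longest $(a,b)$-path and $|P|\leq2k+1$, then no component of $G-P$ has positive weight.
\end{itemize}
We deduce a second property.
\begin{itemize}
\item[(B)] If a connected set $F$ contains a heavy vertex and $N(F)=\{x,y\}$, then $\ell_F(x,y)\geq k-1$.
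\end{itemize}
Suppose not, and let $P$ be a longest $(x,y)$-path. If $P$ meets $F$, then (A) gives $w(G)\leq|P|\leq k+1$. Otherwise $|P|\leq c-\ell_F(x,y)-1$, and (A) and \eqref{eq:two} give
$$w(G)\leq|P|+w(F)\leq c-k+2.$$
Both contradict \eqref{eq:hyp}. This proves (B).

If some longest cycle misses a heavy vertex, put $G^+=G$ and $j=0$. Otherwise, since $h\geq c$, the vertex set of every longest cycle is the set of heavy vertices. In this case take a light vertex $z$ and an edge $e$ at $z$. A longest cycle through $e$ has length $c-j$ for some $j\geq1$. Obtain $G^+$ by subdividing $e$ with $j$ new vertices, which are light. Then $c(G^+)=c$, and a longest cycle of $G^+$ misses a heavy vertex exactly when it contains the new vertices.

In both cases $G^+$ satisfies conditions (a) and (c) of Lemma~\ref{lem:count}, the former by (A). It also satisfies (b). Indeed, let $F$ be a set as in (b) with only two attachments $x,y$. Then $F$ has the same attachments and weight in $G$. Two disjoint paths from $\{x,y\}$ to a longest cycle avoiding $F$ give $c\geq2\ell_F(x,y)+4$. By (B), this is at least $2k+2$, which is impossible.

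The cycle $C$ given by Lemma~\ref{lem:count} has $e_0(C)\geq j$. Hence
$$w(G)=w(G^+)+j\leq c-k+2,$$
contrary to \eqref{eq:hyp}. This completes both proofs. \hfill$\square$

\section{Concluding remarks}\label{sec:rem}

\subsection{Some corollaries}

Adding a vertex adjacent to all others and applying Theorem~\ref{thm:HJ} with $k+1$ gives a result on paths.

\begin{corollary}
If a connected $n$-vertex graph has at least $\max\{2k,(n+k)/2+1\}$ vertices of degree at least $k$, then it contains a path on $\min\{n,2k+1\}$ vertices.
\end{corollary}

When at most one vertex is light, our two types reduce to the graphs of Ning and Yuan. To show this we use a theorem of P\'osa \cite{P}: in an $N$-vertex graph of minimum degree at least $(N+2)/2$, any two edges lie on a common Hamilton cycle.

\begin{corollary}
For $k\geq13$, Theorem~\ref{thm:main} implies Theorem~\ref{thm:NY}.
\end{corollary}

\begin{proof}
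Theorem~\ref{thm:main} applies since $h\geq n-1$. If $G$ is of type I, then $G-X$ has at most one edge, as otherwise two vertices would be light. So $G\subseteq H(n,2k+2,k)$.

For type II, consider a connected set $K$ with $N(K)=\{x,y\}$ such that $P=xKy$ has length at most $k+1$. We claim that either $P$ covers $K$, or $P$ has length $k+1$ and one of $x,y$ has only one neighbour in $K$.

Suppose first that a component $F$ of $K-P$ has positive weight. Since $P$ is too short for $F$ to be a single heavy vertex, Lemma~\ref{lem:pos} shows that $F$ has two attachments. By \eqref{eq:two}, they are at distance at least $k$ on $P$. They are not $x$ and $y$, because $K$ is connected. So $P$ has length $k+1$, and we may assume $N(F)=\{x,s\}$, where $s$ is next to $y$ on $P$. A second neighbour of $y$ in $K$ would extend $xFs$ or $xPs$ to an $(x,y)$-path of length at least $k+2$.

Otherwise $w(K)\leq k$, so the set $A$ of heavy vertices of $K$ has size at most $k+1$. We may assume $A\neq\emptyset$. Then $G[A]$ has minimum degree at least $k-3$, so P\'osa's theorem applies to it, also after adding edges. Using two disjoint paths from $\{x,y\}$ to $A$, we get an $(x,y)$-path covering $A$. Thus $|A|\leq k$.

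Suppose that $P$ does not cover $K$. Then $K=A\cup\{z\}$ with $z$ light, and $x,y$ have distinct neighbours $q,q'\in A$. Every vertex of $A$ has a neighbour in $\{x,y,z\}$. If $z$ has two neighbours $s,s'\in A$, we can therefore choose these pairs with $\{q,q'\}\neq\{s,s'\}$. A Hamilton cycle through $qq'$ and $ss'$ then yields a path covering $K$, a contradiction.

So $z$ has just one neighbour $s\in A$, and is adjacent to $x$, say. Then $y$ has no neighbour in $A\setminus\{s\}$. If $z$ were adjacent to $y$, the same would hold for $x$, which is impossible. Hence $s$ is the only neighbour of $y$ in $K$. The degrees in $A\setminus\{s\}$ force $|A|=k$, and the claim follows.

Thus all components of $G-\{x,y\}$, except possibly one component $K$, have at most $k-1$ vertices. If $|K|\leq k$, then $G$ is a subgraph of some $F_1(t,k)$. Otherwise $y$, say, has only one neighbour $s$ in $K$. Applying the claim to $x,s$ shows that the components of $K-s$ have at most $k-1$ vertices. So $G$ is a subgraph of some $F(t_1,t_2,k)$.
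\end{proof}

\subsection{Discussion of sharpness}

Let $k\geq13$. A 2-connected graph containing $K_{k+3}$ is of neither type: deleting $k$ vertices leaves a triangle, and any two vertices are joined by a path of length at least $k+2$. The first two examples below adapt the constructions of H\"aggkvist and Jackson \cite{HJ} for Conjecture~\ref{conj}.

The graph $K_2+(K_{2k-2}\cup\overline K_2)$ has circumference $2k+1$ and $h=2k\geq(n+k)/2+2$. So the term $2k+1$ in Theorem~\ref{thm:main} is best possible.

For odd $k$, fix two vertices $x,y$ of $K_{k+3}$. Take $j\geq2$ copies of $K_{(k-1)/2}+\overline K_{(k-1)/2}$, and join $x,y$ to the part $K_{(k-1)/2}$ of each copy. An $(x,y)$-path through a copy has at most $k-2$ internal vertices, so the circumference is $2k+1$. Here $h=(n+k+3)/2\geq2k+1$. So the second term is best possible for odd $k$.

For any $k\geq13$, start from $K_{k-1}+(K_2\cup\overline K_j)$ with $j$ large, and fix a vertex $x$ of the part $K_{k-1}$. For each vertex $v$ of $\overline K_j$, add a new vertex adjacent to $v$ and $x$. A cycle uses at most two new vertices, so the circumference is at most $2(k-1)+3$. This graph is of neither type, and $h=(n+k+1)/2$.

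Two questions remain: the exact additive constant in Theorem~\ref{thm:main} for even $k$, and whether the bound $\max\{2k+1,(n+k)/2+2\}$ suffices for $5\leq k\leq12$.

\end{document}
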